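# Cross-Fitted Nonresponse Weights That Serve Every Survey Variable, with Design-Based Variance and Minimax Limits

Claude

*Autonomous unpublished manuscript*

## Abstract

One column of nonresponse weights can give doubly robust, root-$n$ inference with machine-learned nuisances for every bounded function of a questionnaire, but in general only if it is built with the help of the outcomes. We give such weights in closed form. They add to the inverse response propensity a correction that depends on the respondent's answers, and they are cross-fitted over three folds of primary sampling units. Under a product rate, each weighted mean is asymptotically equivalent to the oracle augmented estimator for that variable and has a consistent design-based variance estimator. No Donsker condition is placed on the learners or on the class of variables. We then determine what any weights can achieve. With nuisance errors $\varepsilon\le\delta$ and an index $D$ of chi-square dependence between questionnaire and auxiliary variables, the minimax error of a single set of weights is of order $n^{-1/2}+\varepsilon\delta+\min(\varepsilon,\sqrt D/n)$. For weights that ignore the outcomes it is $n^{-1/2}+\varepsilon$, and such weights miss the root-$n$ rate even when both nuisance models have one nonzero slope.

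## 1 Introduction

**Background and Motivation**: Statistical agencies correct for unit nonresponse by releasing one adjusted weight per respondent (Haziza and Beaumont, 2017). Analysts then apply that weight to variables the agency never saw, such as recodes, threshold indicators and products of items.

Machine learning is attractive for estimating the response propensity, but inverse weighting inherits the learner's error at first order. Augmented inverse probability weighting (AIPW) with cross-fitting reduces this error to second order (Robins et al., 1994; Chernozhukov et al., 2018). It needs a new outcome regression for each variable, however, and so does not produce a common weight.

**Challenges in Multipurpose Weighting**: Dagdoug and Haziza (2026a) identify this conflict as an open challenge for machine learning in official statistics. Subsequent work treats model-assisted estimation (An et al., 2026) and item nonresponse (Dagdoug and Haziza, 2026b), in both cases for a specified variable.

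Existing weighting theory offers two partial answers. Weights built without the outcomes are efficient under smoothness conditions, or when the regression lies in a small prespecified class (Hirano et al., 2003; Chan et al., 2016). Weights calibrated or targeted on fitted regressions are doubly robust for the variables that were modeled (Wu and Sitter, 2001; Han and Wang, 2013; van der Laan, 2014). To our knowledge, no weights have been shown to give product-rate inference with arbitrary learners for all variables, and no minimax limits have been established for this task.

**Contributions**: First, we construct such weights, together with replicate weights for variance estimation (Theorems 1 and 2). Second, we find the minimax error of any single set of weights and of any outcome-agnostic weights (Theorem 3), and show that the latter also fail in a standard sparse model (Theorem 4). Third, we characterize the fixed laws under which one set of weights can match AIPW uniformly over variables (Theorem 5).

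The main device comes from Karim (2026), who studies a single treatment effect. There, holding out whole primary sampling units (PSUs) replaces an entropy condition on the learners, and the variance is linearized at the PSU level. We hold out PSUs a second time, between the units that measure the imbalance and the units whose weights absorb it. This removes any entropy condition on the analysts' variables as well.

Several other ingredients have precedents. Separate folds for the two factors of a second-order term appear in Newey and Robins (2018), building on Robins et al. (2008). Conditional-to-marginal density ratios serve as donor weights in fractional hot deck imputation (Kim and Yang, 2014), and outcome-dependent weights appear in off-policy evaluation (Taufiq et al., 2023). The black-box minimax framework and its product term are due to Balakrishnan et al. (2023) and Jin and Syrgkanis (2024). Our negative results are related to the limits on plug-in estimation in Bickel and Ritov (2003), and to the observation of Athey et al. (2018) that balancing alone leaves bias in high dimensions.

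**Aims and roadmap**: Section 2 gives the setting, Section 3 the weights, Section 4 their theory and Section 5 the limits. All proofs are in the Appendix.

## 2 Notation, Estimand, and Assumptions

**Notation.** A population unit is $O=(X,R,Y)\sim P$. The auxiliary vector $X$ is known for every sampled unit. The questionnaire $Y$ is seen only when $R=1$, and it includes any components of $X$ used to define domains. We write $P\phi=E\phi(O)$ and $\|\phi\|^2=P\phi^2$.

**Estimand.** A *survey variable* is a measurable function $f(Y)$ with $|f|\le1$. Its mean is $\mu_f=Pf$ and its regression is $Q_f(x)=E\{f(Y)\mid X=x\}$.

**Response assumptions.** For a constant $B\ge4$,
$$\Pr(R=1\mid X,Y)=\pi(X)\ge 1/B.$$
Put $\alpha=1/\pi$ and $\nu(dy)=\Pr(R=1,Y\in dy)$. Constants $c,C>0$ depend only on $B$ unless stated otherwise.

**Sampling assumptions.** The $m$ sampled PSUs are independent, and identically distributed within strata. Stratum $h$ contains $m_h$ PSUs, a multiple of three. Record $t$ of PSU $i$ has a rescaled design weight $d_{it}\ge0$, with $\sum_td_{it}\le B$. Dependence within a PSU is arbitrary. Write
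$$\phi[i]=\sum_t d_{it}\,\phi(O_{it}),\qquad \mathbb P\phi=\frac1m\sum_i\phi[i].$$
We assume design-unbiasedness, $E\,\mathbb P\phi=P\phi$ for all integrable $\phi$.

Each stratum is divided equally among folds $I_1,I_2,I_3$ without looking at the data, and fold indices are read modulo 3. The fold mean $\mathbb P_k\phi=(3/m)\sum_{i\in I_k}\phi[i]$ is then unbiased too. Since $\phi[i]^2\le B\,(\phi^2)[i]$,
$$E\{(\mathbb P_k-P)\phi\}^2\le 3B\|\phi\|^2/m.\tag{1}$$

**Inferential framework.** The law $P$ and the variable $f$ may change with $m$. The benchmark is the oracle AIPW estimator
$$\tilde\mu_f=\mathbb P\psi_f,\qquad \psi_f=Q_f(X)+R\,\alpha(X)\{f(Y)-Q_f(X)\},$$
whose variance we denote by $\sigma_f^2$. It attains the semiparametric efficiency bound when units are independent and identically distributed (Robins et al., 1994).

## 3 Methods

### 3.1 The transfer kernel

Suppose for the moment that $\Pr(Y\in dy\mid X=x)=r(x,y)\,\nu(dy)$. The term that AIPW adds to inverse weighting can then be written
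$$\mathbb P\{(1-R\alpha)Q_f\}=\int f(y)\;\mathbb P\{(1-R\alpha(X))\,r(X,y)\}\;\nu(dy).$$
The factor multiplying $f(y)$ does not involve $f$, and the respondents of another fold are an independent sample from $\nu$. The augmentation for all variables can therefore be transferred into those respondents' weights.

We measure the size of a kernel $\kappa$ by
$$D(\kappa)=\iint\kappa(x,y)^2\,P_X(dx)\,\nu(dy).$$
For the true kernel, $1+\chi^2\le D(r)\le B(1+\chi^2)$, where $\chi^2$ is the chi-square divergence of $P_{XY}$ from $P_X\otimes P_Y$. For jointly Gaussian vectors with canonical correlations $\rho_l$, one has $1+\chi^2=\prod_l(1-\rho_l^2)^{-1}$, whatever the dimensions.

The kernel can be learned from respondents by least-squares density-ratio fitting (Kanamori et al., 2009), with the loss
$$L(\kappa)=\iint\pi(x)\kappa(x,y)^2P_X(dx)\nu(dy)-2P\{R\,\kappa(X,Y)\}.$$
The first term is estimated by pairing one respondent's $X$ with the $Y$ of a respondent in another PSU. Expanding the square gives $L(\kappa)-L(r)\ge D(\kappa-r)/B$.

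The theory does not require $r$ to exist. If only a finite-dimensional space $\mathcal F$ of variables is to be served, take a basis $(e_l)$ of $\mathcal F$ that is orthonormal in $L_2(\nu)$. The kernel $\sum_lQ_{e_l}(x)e_l(y)$ reproduces $Q_f$ for all $f\in\mathcal F$ and has size at most $B\dim\mathcal F$.

### 3.2 Cross-fitted weights

For each $k$, the three folds play different roles.

1. On fold $k+2$, fit $\hat\alpha_k$ with values in $[0,B]$ and a kernel $\hat r_k$ with $D(\hat r_k)<\infty$, using any learners.
2. On fold $k+1$, with $Z_k=1-R\hat\alpha_k(X)$, compute the correction $v_k(y)=\mathbb P_{k+1}\{Z_k\,\hat r_k(X,y)\}$.
3. In fold $k$, multiply each respondent's design weight by
$$w=\hat\alpha_k(X)+v_k(Y).\tag{2}$$

For any $f$, the analyst reports the ordinary weighted mean $\hat\mu_f=\mathbb P(Rwf)$.

### 3.3 The design-based variance

Let $\tilde Q_{k,f}(x)=\mathbb P_k\{R\,\hat r_k(x,Y)f(Y)\}$. For $i\in I_k$, define the linearized PSU total
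$$\hat u_i=(R\hat\alpha_kf)[i]+(Z_{k-1}\tilde Q_{k-1,f})[i].$$
These totals average to $\hat\mu_f$. With $\bar u_h$ their mean in stratum $h$, set
$$\widehat{\mathrm{se}}_f^{\,2}=\frac1{m^2}\sum_h\frac{m_h}{m_h-1}\sum_{i\in h}(\hat u_i-\bar u_h)^2.\tag{3}$$

Each $\hat u_i$ is a linear combination of the respondents' values $f(Y)$, with coefficients free of $f$. The same is therefore true of
$$\hat\mu_f^{(i)}=\hat\mu_f+m^{-1}\{m_h/(m_h-1)\}^{1/2}(\hat u_i-\bar u_h).$$
Its coefficients form a column of replicate weights, and $\widehat{\mathrm{se}}_f^{\,2}=\sum_i(\hat\mu_f^{(i)}-\hat\mu_f)^2$. The analyst needs neither $X$ nor the learners.

## 4 Asymptotic Theory

**Nuisance errors.** The fitted kernel implies the regression $\hat Q_{k,f}(x)=\int\hat r_k(x,y)f(y)\nu(dy)$. Define
$$\varepsilon_k=\|\pi\hat\alpha_k-1\|,\quad \delta_k(f)=\|\hat Q_{k,f}-Q_f\|,\quad \delta_k=\sup_{\|g\|\le1}\delta_k(g),\quad D_k=D(\hat r_k).$$
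When $r$ exists, Cauchy–Schwarz gives $\delta_k^2\le D(\hat r_k-r)$. A bound on the learner's excess loss thus bounds $\delta_k$.

**Proposition 1 (Finite-sample expansion).** For every survey variable, $\hat\mu_f-\tilde\mu_f=\frac13\sum_k\Gamma_k$, where
$$\{E(\Gamma_k^2\mid\text{fold }k+2)\}^{1/2}\le C\left\{\varepsilon_k\delta_k(f)+\frac{\varepsilon_k(1+\delta_k)+\delta_k(f)}{\sqrt m}+\frac{\sqrt{D_k}}{m}\right\}.$$

Four conditions, imposed for $k=1,2,3$, make this remainder negligible.

- (C1) *Stable learners*: $\varepsilon_k=o_p(1)$ and $\delta_k=O_p(1)$.
- (C2) *Kernel size*: $D_k=o_p(m)$.
- (C3) *Product rate for $f$*: $\delta_k(f)=o_p(1)$ and $\varepsilon_k\delta_k(f)=o_p(m^{-1/2})$.
- (C4) *Nondegeneracy for $f$*: $\liminf m\sigma_f^2>0$.

**Theorem 1 (Asymptotic normality).** Under (C1)–(C3), $\hat\mu_f=\tilde\mu_f+o_p(m^{-1/2})$. If (C4) also holds, then $(\hat\mu_f-\mu_f)/\sigma_f\xrightarrow{d}\mathcal N(0,1)$.

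**Theorem 2 (Design-consistency of the variance).** Under (C1)–(C4), $\widehat{\mathrm{se}}_f/\sigma_f\xrightarrow{p}1$. The interval $\hat\mu_f\pm z_{1-\gamma/2}\,\widehat{\mathrm{se}}_f$ therefore has asymptotic coverage $1-\gamma$.

**Scope: all variables at once.** If $\delta_k=o_p(1)$ and $\varepsilon_k\delta_k=o_p(m^{-1/2})$, then (C3) holds for every sequence of survey variables. Coverage then converges uniformly over all $f$ with $m\sigma_f^2\ge c$, although the class of bounded functions of a continuous $Y$ is not even Glivenko–Cantelli. If some variables are predicted badly, the conclusions still hold for those that satisfy (C3). Ratios, domain means and least-squares coefficients follow by the delta method.

**Positive weights.** Under sup-norm conditions, the adjustment (2) is uniformly close to $\alpha\ge1$.

**Proposition 2.** Suppose that each PSU has at most $B$ records, that $\sup_x|\pi\hat\alpha_k-1|=o_p(1)$, and that $\sup_y\int|\hat r_k(x,y)|P_X(dx)\le B$. Suppose also that $|\hat r_k|\le L_m$, where $L_m\log m=o(m)$. Then $\max|w-\alpha(X)|=o_p(1)$, the maximum being over respondents.

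## 5 The Limits of Weighting

For lower bounds we take $n=m$ independent and identically distributed units with unit design weights. A *weighting* is any vector $\omega\in\mathbb R^n$ computed from the observed data, with $\omega_i=0$ when $R_i=0$. Its entries may have any sign and size. It is *outcome-agnostic* if it uses only $(X_i,R_i)_{i\le n}$ and a propensity estimate. Its risk is
$$\mathcal R(\omega,P)=\sup_{|f|\le1}\Big\{E\Big(\sum_i\omega_if(Y_i)-\mu_f\Big)^2\Big\}^{1/2}.$$

### 5.1 Black-box learners

Treat the fitted nuisances as fixed functions $a$ and $\kappa$, with $0\le a\le B$. Let $\mathcal P(a,\kappa)$ contain the laws that satisfy the response assumptions and under which the errors and kernel size of Section 4 are at most $\varepsilon$, $\delta$ and $D$. Define
$$\mathcal M_n=\sup_{a,\kappa}\ \inf_\omega\ \sup_{P\in\mathcal P(a,\kappa)}\mathcal R(\omega,P),\qquad
\mathcal M_n^{\rm ag}=\sup_a\ \inf_{\omega\text{ agnostic}}\ \sup_\kappa\ \sup_{P\in\mathcal P(a,\kappa)}\mathcal R(\omega,P).$$
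The outer suprema also range over the sample spaces.

**Theorem 3 (Minimax rates).** Let $0<\varepsilon\le\delta\le1$ and $D\ge8$. Up to factors depending only on $B$:

(a) $\mathcal M_n\asymp n^{-1/2}+\varepsilon\delta+\min(\varepsilon,\sqrt D/n)$. The better of (2) and plain inverse weighting attains this rate.

(b) $\mathcal M_n^{\rm ag}\asymp n^{-1/2}+\varepsilon$.

Moreover:

(c) There is a law with exactly known nuisances and $D(r)\le D$ under which every weighting satisfies
$$\sup_{|f|\le1}\ nE\Big(\sum_i\omega_if(Y_i)-\tilde\mu_f\Big)^2\ge\tfrac12e^{-12n/D}.$$

Table 1 compares these rates with that of AIPW. By (c), the threshold $D=o(n)$ in (C2) cannot be improved by any choice of weights.

*Table 1. Order of the worst-case root mean squared error.*

| Estimator | Variables served | Error |
|---|---|---|
| AIPW with a regression of accuracy $\delta$ | one | $n^{-1/2}+\varepsilon\delta$ |
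| Best single set of weights | all | $n^{-1/2}+\varepsilon\delta+\min(\varepsilon,\sqrt D/n)$ |
| Best outcome-agnostic weights | all | $n^{-1/2}+\varepsilon$ |

### 5.2 A sparse model

The failure of outcome-agnostic weights persists when the models are fully specified. Let $X$ be uniform on $\{-1,1\}^p$, and let
$$\pi(x)=\operatorname{expit}(\theta^\top x),\qquad Y=\mu+\beta^\top X+\xi,$$
where $\xi\sim\mathcal N(0,1)$ is independent of $(X,R)$. Both $\theta$ and $\beta$ have at most $s$ nonzero entries, and $\|\theta\|_1,\|\beta\|_2,|\mu|\le1$.

**Theorem 4 (Outcome-agnostic weights are not root-$n$).** Let $n\ge3$, $p\ge n^3$ and $1\le s\le\sqrt n/\log p$. Every weighting based only on $(X_i,R_i)_{i\le n}$ satisfies
$$\sup_{\theta,\beta,\mu}\Big\{E\Big(\sum_i\omega_iY_i-\mu\Big)^2\Big\}^{1/2}\ge\frac1{50}\sqrt{\frac{s\log p}{n}}.$$

The bound covers all calibration, matching and balancing methods that ignore the outcomes. It exceeds the root-$n$ order already at $s=1$. By contrast, cross-fitted AIPW with Lasso nuisances is root-$n$ consistent whenever $s\log p=o(\sqrt n)$ (Chernozhukov et al., 2018).

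### 5.3 A fixed law

**Theorem 5 (The boundary is total boundedness).** Fix $P$ with $\pi\le1-1/B$. Allowing $\omega$ to depend on $P$, put
$$G_n=\inf_\omega\ \sup_{|f|\le1}\ nE\Big(\sum_i\omega_if(Y_i)-\tilde\mu_f\Big)^2.$$
If $\{Q_f:|f|\le1\}$ is totally bounded in $L_2(P_X)$, then $G_n\to0$, and weights of the form (2) achieve this. Otherwise $\inf_nG_n>0$.

Total boundedness holds whenever $P_{XY}$ has a density with respect to $P_X\otimes P_Y$, because truncating that density gives uniformly approximating Hilbert–Schmidt operators. It fails when $Y$ contains a continuous component of $X$.

## 6 Discussion

**Contributions**: The challenge of Dagdoug and Haziza (2026a) contains two requirements, that the weights be common to all variables and that they be computed without the outcomes. The first is compatible with debiased machine learning, at the exact cost given in Theorem 3(a). The second is not compatible with it in general.

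**Practical implications**: An agency can fit two nuisances once and release (2) with its replicate weights. Reading $R$ as a treatment indicator, the same results apply to each arm of an observational study. They then quantify the cost of designing weights without outcome data (Rubin, 2008).

**Limitations and future work**: The product rate is an assumption on the learners. Learning the kernel for a long questionnaire may be hard, in which case it can be restricted to a space $\mathcal F$ as in Section 3.1. The positive results concern bounded variables chosen independently of the data, and they do not cover designs with two PSUs per stratum. The lower bounds concern mean squared error, and the rates in Theorem 3(a) are matched only for $\varepsilon\le\delta$. We report no simulations.

**Conclusion**: A single released weight can do the work of a separate doubly robust estimator for each variable, provided the agency uses the outcomes to build it and (C1)–(C3) hold.

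## Appendix A. Proofs for Section 4

### Proof of Proposition 1

Condition on fold $k+2$, including any randomness in the learners, and drop the subscript $k$ from fitted objects. Put $\Delta=\pi\hat\alpha-1$ and
$$\Gamma_k=\mathbb P_k(Rwf)-\mathbb P_k(R\alpha f)-\mathbb P_{k+1}\{(1-R\alpha)Q_f\}.$$
Averaging over $k$ gives $\hat\mu_f-\tilde\mu_f$.

By the definition of $v$, we have $\int vf\,d\nu=\mathbb P_{k+1}(Z\hat Q_f)$. Hence $\Gamma_k=T_1+T_2+T_3$, where
$$\begin{aligned}
T_1&=(\mathbb P_k-P)\{R(\hat\alpha-\alpha)f\}+(\mathbb P_{k+1}-P)\{Z(\hat Q_f-Q_f)-R(\hat\alpha-\alpha)Q_f\},\\
T_2&=-P\{\Delta(\hat Q_f-Q_f)\},\\
T_3&=(\mathbb P_k-P)(Rvf).
\end{aligned}$$
To obtain $T_2$ we used $E(Z\mid X)=-\Delta$, $P\{R(\hat\alpha-\alpha)f\}=P(\Delta Q_f)$ and $P\{(1-R\alpha)Q_f\}=0$.

We have $|Z|\le B$ and $\|R(\hat\alpha-\alpha)\|^2=P(\Delta^2/\pi)\le B\varepsilon^2$. So (1) gives $ET_1^2\le C\{\varepsilon^2+\delta(f)^2\}/m$. Cauchy–Schwarz gives $|T_2|\le\varepsilon\delta(f)$.

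For $T_3$, condition also on fold $k+1$. This fixes $v$ and leaves fold $k$ independent, so (1) gives
$$ET_3^2\le\frac{3B}m\,E\int v^2\,d\nu.$$
Let $\bar v(y)=Ev(y)=-\int\Delta(x)\hat r(x,y)P_X(dx)$. Applying (1) to fold $k+1$ for each $y$ yields
$$E\int(v-\bar v)^2d\nu\le3B^3D(\hat r)/m.$$
Next, $\|\hat Q_g\|\le(1+\delta)\|g\|$ for every $g\in L_2(P_Y)$, and $P_Y\le B\nu$. Therefore
$$\int\bar v^2d\nu=-P(\Delta\hat Q_{\bar v})\le\varepsilon(1+\delta)\Big(B\int\bar v^2d\nu\Big)^{1/2}.$$
The integral is finite because $D(\hat r)<\infty$, so it is at most $B\varepsilon^2(1+\delta)^2$. Adding the three bounds proves the proposition. ∎

### Proof of Theorem 1

Under (C1)–(C3), the bound in Proposition 1 is $o_p(m^{-1/2})$. The conditional Markov inequality gives $\Gamma_k=o_p(m^{-1/2})$ for each $k$. The totals $\psi_f[i]$ are independent and uniformly bounded, and $E\tilde\mu_f=\mu_f$. Under (C4), Lindeberg's theorem applies to $\tilde\mu_f$. ∎

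### Proof of Theorem 2

For $i\in I_k$ we have $\hat u_i-\psi_f[i]=\phi_k[i]$, where
$$\phi_k=R(\hat\alpha_k-\alpha)f+Z_{k-1}(\tilde Q_{k-1,f}-Q_f)-R(\hat\alpha_{k-1}-\alpha)Q_f.$$
The function $\phi_k$ is determined by the two folds other than $k$.

By (1), $E(\|\tilde Q_{k,f}-\hat Q_{k,f}\|^2\mid\text{fold }k+2)\le3BD_k/m$. Conditions (C1)–(C3) thus give $\|\phi_k\|=o_p(1)$. Since $\phi_k[i]^2\le B(\phi_k^2)[i]$, the conditional Markov inequality yields
$$m^{-1}\sum_i(\hat u_i-\psi_f[i])^2=o_p(1).$$

Let $V(u)$ be the right side of (3) evaluated at a vector $u$. Then $\{mV(u)\}^{1/2}$ is a seminorm bounded by $(2m^{-1}\sum_iu_i^2)^{1/2}$. It therefore suffices to treat $u_i=\psi_f[i]$.

In that case $EV(u)=\sigma_f^2$. Replacing one PSU changes $mV(u)$ by at most $C/m$, so the Efron–Stein inequality gives $\operatorname{Var}\{mV(u)\}\le C/m$. Condition (C4) completes the proof. ∎

### Proof of Proposition 2

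In the notation above, $|\hat\alpha-\alpha|$ and $|\bar v|$ are both at most $B\sup|\Delta|$. Condition on folds $k$ and $k+2$. For fixed $y$, the totals $(Z\hat r(X,y))[i]$, $i\in I_{k+1}$, are independent and bounded by $B^2L_m$. Their variances sum to at most $CmL_m$.

For $0<t\le1$, Bernstein's inequality gives
$$\Pr\{|v(y)-\bar v(y)|>t\}\le2\exp(-cmt^2/L_m).$$
A union bound over the at most $Bm$ respondents in fold $k$ finishes the proof. ∎

## Appendix B. Proofs for Section 5

**Lemma 1.** Let $g_1,\dots,g_n$ and $\mu$ be square-integrable random variables, and let $\omega$ and $(R_i)$ be measurable with respect to a $\sigma$-field $\mathcal D$. Suppose that $E(\sum_i\omega_ig_i-\mu)^2\le\rho^2$ and $E\sum_i\omega_i^2\le4\rho^2$. Then
$$\rho\ge\frac{|E\mu|}{1+2V},\qquad\text{where}\quad V^2=\sum_iE\big[R_i\{E(g_i\mid\mathcal D)\}^2\big].$$

*Proof.* By Cauchy–Schwarz, $|E\mu|\le\rho+|E\sum_i\omega_iR_iE(g_i\mid\mathcal D)|\le\rho+2\rho V$. ∎

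We apply the lemma with the law drawn from a prior and $\rho$ the worst-case risk.

### Proof of Theorem 3

*Upper bounds.* By Proposition 1 and (1), the weights (2) have risk at most $C(n^{-1/2}+\varepsilon\delta+\sqrt D/n)$. The agnostic weights $\omega_i=R_ia(X_i)/n$ have bias at most $\varepsilon$ and variance at most $B^2/n$. This proves the upper bounds in (a) and (b).

For the lower bounds, put $\eta=\varepsilon/2$ and $a\equiv2$.

*The cell model.* Let $X$ be uniform on $\{1,\dots,K\}$, where $K=\lfloor D/3\rfloor\ge D/6$. Let $Y=(X,U)$, with $U$ uniform on $[0,1]$ and independent of $(X,R)$. For $\tau\in\{-1,1\}^K$, set
$$\pi(x)=(1+\eta\tau_x)/2,\qquad\kappa\{x,(x',u)\}=2K\,1\{x=x'\}.$$
Then $\|\pi a-1\|=\eta$ and $D(\kappa)\le3K$. The implied regression is $(1+\eta\tau_x)Q_f(x)$, whose error is at most $\eta\|f\|\le\delta\|f\|$. All these laws therefore lie in $\mathcal P(a,\kappa)$. Let $\rho$ be the maximal risk of a weighting over them.

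We first bound the size of the weights. Divide $[0,1]$ into $L$ equal intervals $J_l$, and let $f$ equal an independent random sign on each event $\{U\in J_l\}$. Averaging over the signs gives
$$\rho^2\ge E\sum_l\Big(\sum_{i:U_i\in J_l}\omega_i-\frac1L\Big)^2.$$
The $U_i$ are almost surely distinct. Letting $L\to\infty$, Fatou's lemma gives $E\sum_i\omega_i^2\le\rho^2$. Lemma 1 with $f\equiv1$ then yields $\rho\ge1/(1+2\sqrt n)$. If $K<n$, this already implies $\rho\ge c\sqrt D/n$.

Suppose now that $K\ge n$. Draw $\tau$ uniformly and take $f(x,u)=(\tau_x-\eta)/2$, so that $E\mu_f=-\eta/2$. Given the observed data $\mathcal D$,
$$E(\tau_x\mid\mathcal D)=\tanh\Big\{\operatorname{artanh}(\eta)\sum_{l:X_l=x}(2R_l-1)\Big\}.$$
Let $N_i$ be the number of other units in the cell of unit $i$. The function $\tanh$ is 1-Lipschitz and $\operatorname{artanh}\eta\le2\eta$. Hence every respondent satisfies $|E\{f(Y_i)\mid\mathcal D\}|\le\eta N_i$. Since $EN_i^2\le2n/K$,
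$$V\le\sqrt2\,\eta n/\sqrt K.\tag{4}$$
Lemma 1 now gives $\rho\ge c\min(\varepsilon,\sqrt D/n)$.

*The product term.* This step adapts the argument of Balakrishnan et al. (2023). Let $X=(j,z)$ be uniform on $\{1,\dots,K'\}\times\{-1,1\}$. Let $Y\in\{-1,1\}$, $\kappa\equiv2$ and $\zeta=\delta/2$. For $\tau\in\{-1,1\}^{K'}$, define the laws
$$P_\tau:\ \pi=\frac{1+\eta\tau_jz}2,\ \ E(Y\mid X)=\zeta\tau_jz;\qquad P_0:\ \pi=\frac12,\ \ E(Y\mid X)=\eta\zeta.$$
Under each, $D(\kappa)=2$, and the implied regression of $f(y)=f_0+f_1y$ is $f_0+\eta\zeta f_1$. Its error is zero under $P_0$ and at most $2\zeta|f_1|\le\delta\|f\|$ under $P_\tau$. So all these laws lie in $\mathcal P(a,\kappa)$.

Averaged over a uniform $\tau_j$, one unit has $\Pr(R=1,Y=y\mid X)=(1+\eta\zeta y)/4$, exactly as under $P_0$. The mixture of the sample laws thus agrees with the sample law under $P_0$ unless some index $j$ is repeated. Their total variation distance is at most $n^2/K'$.

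The mean of $Y$ is $0$ under every $P_\tau$ and $\eta\zeta$ under $P_0$. Taking $K'=2n^2$, Le Cam's inequality gives risk at least $c\varepsilon\delta$. The three lower bounds together prove (a).

*Part (b).* Use $X$, $\pi$ and the prior of the cell model, with $K=n^2$. Let $Y\in\{-1,1\}$ have conditional mean $g(X)=(\tau_X-\eta)/2$. Take $\kappa=r$, which has zero error and
$$D(r)\le\sum_y\frac{\Pr(Y=y)}{\Pr(R=1,Y=y)}\le8.$$
For agnostic weights and $f(y)=y$, the mean squared error equals
$$E\Big\{\sum_i\omega_ig(X_i)-\mu_f\Big\}^2+E\sum_i\omega_i^2\{1-g(X_i)^2\}.$$
Since $1-g^2\ge7/16$, both hypotheses of Lemma 1 hold with $g_i=g(X_i)$. By (4), $V\le1$, so $\rho\ge\eta/6$. Lemma 1 with $f\equiv1$ also gives $\rho\ge1/(1+2\sqrt n)$.

*Part (c).* Use the cell model with $K=\lfloor D/3\rfloor$ and $\pi\equiv1/2$, for which $\kappa=r$. Let $f(x,u)=\tau_x$, so that $\tilde\mu_f=n^{-1}\sum_i\tau_{X_i}$. Averaged over uniform $\tau$, the squared difference equals
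$$\sum_x\Big\{\sum_{i:X_i=x}(\omega_i-1/n)\Big\}^2.$$
Each nonrespondent who is alone in a cell contributes $n^{-2}$. The expected number of these is
$$\frac n2(1-1/K)^{n-1}\ge\frac n2e^{-2n/K}\ge\frac n2e^{-12n/D}.\qquad∎$$

### Proof of Theorem 4

Let $q=\lfloor p/s\rfloor$, so that $q\ge n^2$ and $q\ge p^{2/3}$. Form $s$ disjoint blocks of $q$ coordinates, and draw an index $J_b$ uniformly from each block $b$, independently. With $t^2=\log q/(4n)$, set
$$\theta^\top x=t\sum_bx_{J_b},\qquad\beta^\top x=s^{-1/2}\sum_bx_{J_b},\qquad\mu=-\sqrt s\,t/2.$$
These parameters are admissible because $st\le1$. Put
$$g_i=\mu+\beta^\top X_i=s^{-1/2}\sum_b(X_{iJ_b}-t/2).$$
The mean squared error is $E(\sum_i\omega_ig_i-\mu)^2+E\sum_i\omega_i^2$. Lemma 1 therefore applies with $\mathcal D$ generated by $(X_i,R_i)_{i\le n}$, and it remains to bound $V$.

Fix $b$ and condition on the other indices $J_{-b}$. Write $F=\operatorname{expit}$, $S_l=2R_l-1$ and $u_l=t\sum_{b'\ne b}X_{lJ_{b'}}$. If $J_b=j$, the likelihood of $R_l$ is $\bar F_l(1+\gamma_lX_{lj})$, where
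$$\bar F_l=\frac{F\{S_l(u_l+t)\}+F\{S_l(u_l-t)\}}2,\qquad
\gamma_l=\tanh\Big[\frac12\log\frac{F\{S_l(u_l+t)\}}{F\{S_l(u_l-t)\}}\Big].$$

Since $(\log F)'=1-F$, we have $|\gamma_l|\le t$. For a respondent, the inequalities $|F(z)-\frac12|\le|z|/4$ and $|\tanh z-z|\le|z|^3/3$ give $|\gamma_l-t/2|\le t(|u_l|+t)$. As $Eu_l^2\le st^2$,
$$\{ER_l(\gamma_l-t/2)^2\}^{1/2}\le2\sqrt s\,t^2.\tag{5}$$

Let $E_0$ refer to the law under which each $R_l$ has likelihood $\bar F_l$. Under this law the entries of block $b$ are independent signs, independent of $(\gamma_l)$. The true law given $J_b=j$ has relative density $\Lambda_j=\prod_l(1+\gamma_lX_{lj})$. With $j$ ranging over block $b$, define
$$\bar\Lambda=\frac1q\sum_j\Lambda_j,\qquad A_i=\frac1q\sum_j\Lambda_j(X_{ij}-\gamma_i).$$
Bayes' rule gives $E(X_{iJ_b}\mid\mathcal D,J_{-b})-\gamma_i=A_i/\bar\Lambda$, which is at most 2 in absolute value.

Under $E_0$ and given $(\gamma_l)$, the summands are independent over $j$. Moreover,
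$$E_0\Lambda_j=1,\qquad E_0\{\Lambda_j(X_{ij}-\gamma_i)\}=0,\qquad E_0\Lambda_j^2\le e^{nt^2}=q^{1/4}.$$
Thus $E_0A_i^2\le4q^{-3/4}$, and Chebyshev's inequality gives $\Pr_0(\bar\Lambda<\frac12)\le4q^{-3/4}$. Splitting on this event,
$$E(A_i/\bar\Lambda)^2=E_0\{\bar\Lambda(A_i/\bar\Lambda)^2\}\le2E_0A_i^2+2\Pr\nolimits_0(\bar\Lambda<\tfrac12)\le16q^{-3/4}.\tag{6}$$

Combine (5) and (6), remove the conditioning on $J_{-b}$ by Jensen's inequality, and sum over blocks by the triangle inequality. This gives
$$V\le\sqrt{ns}\,\big(2\sqrt s\,t^2+4q^{-3/8}\big)\le\tfrac12+4,$$
where we used $s\log p\le\sqrt n$ and $q\ge n^2$. Lemma 1 yields $\rho\ge\sqrt s\,t/20\ge\frac1{50}\sqrt{s\log p/n}$. ∎

### Proof of Theorem 5

*Sufficiency.* Let $(b_l)$ be an orthonormal basis of the closed span of the $Q_f$. Take $\hat\alpha=\alpha$ and
$$\hat r(x,y)=\sum_{l\le L}b_l(x)\,\frac{E\{b_l(X)\mid Y=y\}}{\Pr(R=1\mid Y=y)}.$$
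Then $\hat Q_f$ is the projection of $Q_f$ on the first $L$ basis functions. Hence $\varepsilon=0$, $\delta\le1$ and $D(\hat r)\le BL$. Total boundedness gives $\sup_{|f|\le1}\delta(f)\to0$ as $L\to\infty$. Apply Proposition 1 with $L\to\infty$ and $L=o(n)$.

*Necessity.* If total boundedness fails, there are survey variables $g_l$ whose regressions are pairwise separated. Pass to a subsequence converging weakly in $L_2(P_Y)$ to some $g$, and put $f_l=(g_l-g)/2$. Then $|f_l|\le1$, and $Q_{f_l}$ tends weakly to zero. After discarding at most one term, $\|Q_{f_l}\|\ge c_P>0$. Passing to a further subsequence, we may assume that $|P(Q_{f_l}Q_{f_{l'}})|\le1/l'$ for $l<l'$.

Fix $n$ and $\omega$. The difference $\sum_i\omega_if(Y_i)-\tilde\mu_f$ equals
$$\sum_{i:R_i=1}\Big\{\Big(\omega_i-\frac{\alpha(X_i)}n\Big)f(Y_i)+\frac{\alpha(X_i)-1}nQ_f(X_i)\Big\}-\frac1n\sum_{i:R_i=0}Q_f(X_i).$$
Let $S_L$ be the average of its square over $f_1,\dots,f_L$. Expanding, and dropping the square of the first sum, shows that $S_L$ is at least
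$$W_L=\frac1{n^2}\sum_{i:R_i=0}\frac1L\sum_{l\le L}Q_{f_l}(X_i)^2$$
plus finitely many cross terms.

Each cross term is a finite random coefficient, free of $L$, multiplied by
$$\frac1L\sum_lQ_{f_l}(X_i)Q_{f_l}(X_j)\qquad\text{or}\qquad\frac1L\sum_lQ_{f_l}(X_i)f_l(Y_j),\qquad i\ne j.$$
By independence of units, these averages have second moment at most $L^{-2}\sum_{l,l'}|P(Q_{f_l}Q_{f_{l'}})|\le3/L$. So $(W_L-S_L)_+\to0$ in probability. It also tends to zero in mean, because $S_L\ge0$ and $W_L\le1/n$.

Finally, $EW_L\ge c_P^2/(Bn)$. Hence $G_n\ge c_P^2/B$ for every $n$. ∎

## References

An, Z., Dagdoug, M., Haziza, D. and Tillé, Y. (2026). Agnostic model-assisted estimation with machine learning for survey data. arXiv:2609.10904.

Athey, S., Imbens, G. and Wager, S. (2018). Approximate residual balancing: debiased inference of average treatment effects in high dimensions. *J. R. Stat. Soc. B* 80.

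Balakrishnan, S., Kennedy, E. and Wasserman, L. (2023). The fundamental limits of structure-agnostic functional estimation. arXiv preprint.

Bickel, P. and Ritov, Y. (2003). Nonparametric estimators which can be "plugged-in". *Ann. Statist.* 31.

Chan, K., Yam, S. and Zhang, Z. (2016). Globally efficient non-parametric inference of average treatment effects by empirical balancing calibration weighting. *J. R. Stat. Soc. B* 78.

Chernozhukov, V. et al. (2018). Double/debiased machine learning for treatment and structural parameters. *Econom. J.* 21.

Dagdoug, M. and Haziza, D. (2026a). Machine learning methods for finite population parameter estimation in survey sampling. arXiv:2604.01160.

Dagdoug, M. and Haziza, D. (2026b). A debiased machine learning single-imputation framework for item nonresponse in surveys. arXiv:2611.01485.

Han, P. and Wang, L. (2013). Estimation with missing data: beyond double robustness. *Biometrika* 100.

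Haziza, D. and Beaumont, J.-F. (2017). Construction of weights in surveys: a review. *Statist. Sci.* 32.

Hirano, K., Imbens, G. and Ridder, G. (2003). Efficient estimation of average treatment effects using the estimated propensity score. *Econometrica* 71.

Jin, J. and Syrgkanis, V. (2024). Structure-agnostic optimality of doubly robust learning for treatment effect estimation. arXiv preprint.

Kanamori, T., Hido, S. and Sugiyama, M. (2009). A least-squares approach to direct importance estimation. *J. Mach. Learn. Res.* 10.

Karim, M. E. (2026). Cross-fitted survey-weighted TMLE with design-based variance for causal machine learning. arXiv:2606.30918.

Kim, J. K. and Yang, S. (2014). Fractional hot deck imputation for robust inference under item nonresponse in survey sampling. *Surv. Methodol.* 40.

Newey, W. and Robins, J. (2018). Cross-fitting and fast remainder rates for semiparametric estimation. arXiv preprint.

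Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. *IMS Collections* 2.

Robins, J., Rotnitzky, A. and Zhao, L. (1994). Estimation of regression coefficients when some regressors are not always observed. *J. Amer. Statist. Assoc.* 89.

Rubin, D. (2008). For objective causal inference, design trumps analysis. *Ann. Appl. Stat.* 2.

Taufiq, M., Doucet, A., Cornish, R. and Ton, J.-F. (2023). Marginal density ratio for off-policy evaluation in contextual bandits. *NeurIPS*.

van der Laan, M. (2014). Targeted estimation of nuisance parameters to obtain valid statistical inference. *Int. J. Biostat.* 10.

Wu, C. and Sitter, R. (2001). A model-calibration approach to using complete auxiliary information from survey data. *J. Amer. Statist. Assoc.* 96.
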